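# Compulsory Quantised Vortices in Four-Component Condensates of Semiconductor Excitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bright and dark excitons at thermal equilibrium in a convex trap, with arbitrary electrostatic disorder, dipolar interactions and repulsive carrier exchange. For a lattice model we prove that weak spin-orbit coupling gives the most occupied orbital four spin components and forces quantised vortices into its bright part. The total windings are +1 and −1 in the two circular polarisations. This holds for any exciton number and any positive temperature, without a density threshold or a pinning defect. In the mean-field regime we also prove complete condensation, locate the vortices and derive their interference pattern.

---

A quantised vortex is usually an excitation of a Bose-Einstein condensate. The equilibrium state of scalar bosons has a positive density matrix, so vortices have to be stirred in, quenched in or caught in a rare fluctuation. Bosons with spin can escape this rule. Excitons in GaAs quantum wells are a natural case, with two optically bright states (±1) lying above two dark states (±2). Their condensate was predicted to be dark [1], and to turn grey above a threshold density through carrier exchange [2].

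Anankine *et al.* reported spatial coherence and a ring-shaped interference fringe in the photoluminescence of a trapped, mostly dark gas [3]. They inferred a four-component superfluid from a population estimate. They attributed the ring to a vortex caught by a favourable defect in a post-selected image. Later experiments related photoluminescence defects to a Berezinskii-Kosterlitz-Thouless crossover [4], observed algebraic time order [5] and reported coherence of a driven dark condensate [6]. These works leave open whether equilibrium alone can guarantee a coherent bright component carrying a vortex.

Spin-orbit coupling offers a route. It enhances the bright part of a homogeneous condensate [7], and it produces polarisation vortices in exciton flows [8]. The closest results to ours are the half-quantum vortices of spin-orbit coupled bosons in circular traps [9,10] and the vortex solutions of four-component exciton equations [11]. These are one-particle or mean-field results built on rotational symmetry, which disorder destroys.

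In this Letter, we show that neither rotational symmetry nor mean-field theory is needed. The bright part of the condensate orbital is the dark part multiplied by $x-F(x)$, where $F$ maps the trap into its own interior. A vortex then follows from Brouwer's fixed-point argument. The two features inferred in Ref. [3], four coherent components and quantised vortices, thus become provable equilibrium properties. The work is theoretical and is restricted to weak spin-orbit coupling. Proofs are given in the Supplementary Information.

We describe the trap by a convex polygon $\Omega$, triangulated as finely as desired, with vertex set $\Lambda$. Each site carries four boson modes $\varphi_x=(\varphi_{x0},\dots,\varphi_{x3})$. Modes 0 and 3 are dark, and modes 1 and 2 are bright. The circular components are

$$
\psi_{\pm2}=\frac{\varphi_0\mp i\varphi_3}{\sqrt2},\qquad \psi_{\pm1}=-i\,\frac{\varphi_1\pm i\varphi_2}{\sqrt2}.
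$$

With $n_x=\varphi_x^\dagger\varphi_x$ and $Q_x=\sum_a\varphi_{xa}^2$, the Hamiltonian is

$$
H_\kappa=-\sum_{x,y}t_{xy}\,\varphi_x^\dagger e^{\kappa\Gamma(x-y)}\varphi_y+\sum_x\varphi_x^\dagger(V_x+E)\varphi_x+\frac12\sum_{x,y}W_{xy}:\!n_xn_y\!:-J\sum_xQ_x^\dagger Q_x. \tag{1}
$$

Its ingredients are the following.

- The hoppings $t_{xy}=t_{yx}\ge0$, with $t_{xx}=0$, connect all sites.
- The real potential $V$ is arbitrary and includes the disorder.
- The real symmetric interaction $W$ is arbitrary and includes the dipolar repulsion.
- The fine structure is $E=\mathrm{diag}(0,\Delta,\Delta,\Delta')$, with $\Delta,\Delta'>0$.
- The exchange $J\ge0$ contains the conversion of dark pairs into bright pairs.
- The real antisymmetric matrix $\Gamma(r)$ is linear in $r$ and describes the spin-orbit coupling of both carriers, with strength $\kappa$.

We define a $2\times2$ matrix $M$ by $\Gamma(r)_{a0}=(Mr)_a$ for $a=1,2$, and assume $\det M\neq0$. This holds for generic Rashba and Dresselhaus couplings.

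Consider the Gibbs state of $N$ excitons at temperature $T=1/\beta$, with $k_B=1$. Its one-body density matrix $\gamma_{ab}(x,y)=\langle\varphi_{yb}^\dagger\varphi_{xa}\rangle$ is real and symmetric. Following Penrose and Onsager [12], the condensate orbital $\Phi$ is its leading normalised eigenvector. We call $b=(\Phi_1,\Phi_2)$ the bright part. Phase windings are defined by interpolating linearly on each triangle.

**Theorem 1.** *For every $N\ge1$, $0<T<\infty$, $V$, $W$ and $J\ge0$, there is $\kappa_0>0$ such that the following holds for $0<|\kappa|<\kappa_0$.*

*(i) The largest eigenvalue of $\gamma$ is simple, and $\Phi$ can be chosen real with $\Phi_0>0$ at every site. Both dark components are therefore free of vortices.*

*(ii) The bright part is*

$$
b(x)=\kappa\,u(x)\,M\big[x-F(x)\big]+O(\kappa^3),\qquad F(x)=\sum_{z\in\Lambda}P(x,z)\,z. \tag{2}
$$

*Here $u>0$ is the dark orbital at $\kappa=0$. The weights $P$ are independent of $\kappa$, with $P(x,z)>0$ and $\sum_zP(x,z)=1$.*

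*(iii) The components $\psi_{\pm1}$ of $\Phi$ wind by $\pm2\pi\,\mathrm{sgn}\det M$ along the boundary of the trap. Both contain vortices, at the same positions and with opposite charges.*

The interactions are treated exactly, and only $\kappa$ is expanded. Disorder, interactions and temperature enter Eq. (2) through $u$ and $P$ alone. They can move the vortices or add pairs of opposite charge. They cannot change the total charge, because an average of points of a convex trap stays inside it.

Theorem 1 fixes the shape of the orbital but not its occupation. In the mean-field regime we control both, with a range of $\kappa$ that does not shrink as $N$ grows.

**Theorem 2.** *Let $W=w/N$ and $J=j/N$, with $j\ge0$ and with $g=w-2j\mathbb 1$ positive semidefinite. There are $\kappa_0,C>0$ and real unit vectors $\Phi^{(\kappa)}$, all independent of $N$ and $T$, such that for $|\kappa|<\kappa_0$*

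$$
1-\frac{\langle\Phi^{(\kappa)},\gamma\,\Phi^{(\kappa)}\rangle}{N}\le\frac{C\,[1+T\ln(N+1)]}{N}. \tag{3}
$$

*For $\kappa\neq0$, $\Phi^{(\kappa)}$ has a positive component 0 and satisfies (ii) and (iii), with*

$$
P(x,z)=\Delta\,(L+\Delta)^{-1}(x,z)\,\frac{u(z)}{u(x)}. \tag{4}
$$

*Here $L=-t+V+gu^2-\mu\ge0$ is the Hartree operator of the dark condensate, with $Lu=0$.*

At $\kappa=0$ this condensate is completely dark, so the threshold scenario of Ref. [2] requires couplings outside Eq. (1). At $0<|\kappa|<\kappa_0$ it is grey, however weak the interactions are.

Equation (4) locates the vortices in two limits. For small $\Delta$, $F$ tends to the centre of mass $x_c=\sum_zu(z)^2z$. The leading term of $b$ then has a single vortex. For large $\Delta$,

$$
b(x)\simeq\frac{\kappa}{\Delta}\sum_yt_{xy}\,M(x-y)\,u(y). \tag{5}
$$

In the bulk of a square mesh, this is the finite-difference form of $-(\alpha/\Delta)M\nabla u$. Here $m$ is the exciton mass and $\alpha=\hbar^2\kappa/m$ is the spin-orbit constant. The vortices then sit at the maxima, minima and saddles of the dark density. The coherent emission therefore has a dark spot where the condensate is densest, and this spot follows the electrostatic landscape.

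The bright fraction $f_B=\sum_x|b(x)|^2$ is also controlled. On a square mesh,

$$
f_B\le\frac{m\alpha^2}{8\hbar^2\Delta}\,\mathrm{tr}(M^{\mathsf T}M)+O(\kappa^4). \tag{6}
$$

The leading term does not depend on the trap size, the disorder or the interactions. To this order, a measured number of coherent bright excitons gives a lower bound on the total number of condensed excitons.

Let us now turn to interferometry. Without polarisation analysis, two images shifted by $s$ produce fringes of amplitude $G(x,x+s)$, where $G=\gamma_{11}+\gamma_{22}$. This function is real, and a negative value shifts the fringes by half a period.

At $\kappa=0$ we prove that $G>0$ everywhere, for all $N$, $T$, $V$, $W$ and $J\ge0$. Within Eq. (1), exchange and static disorder therefore cannot produce any fringe dislocation at equilibrium. Under Theorem 2 with $\kappa\ne0$, on the contrary, $G(x,y)/N\to b(x)\cdot b(y)$, and this limit must take negative values. For small $\Delta$ and Dresselhaus coupling, its leading term is

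$$
G(x,x+s)\propto u(x)\,u(x+s)\left(\left|x-x_c+\tfrac s2\right|^2-\tfrac{|s|^2}{4}\right). \tag{7}
$$

The fringes are reversed inside a circle whose diameter joins the two displaced images of the core. This is the real part of the scalar vortex pattern used to interpret the ring of Ref. [3].

A circular analyser tests the mechanism. It should reveal a pair of forks whose signs reverse between $\sigma^+$ and $\sigma^-$. The total winding in each polarisation is fixed by $\det M$ and should be the same in every realisation of the disorder. Since the two windings cancel, such dislocations signal coherent dark-bright mixing but do not by themselves demonstrate a circulating superflow.

Finally, let us state the limits of these results. We have not estimated $\kappa_0$, which depends on the mesh and on the other parameters, including $N$ and $T$ in Theorem 1. We therefore do not claim that the sample of Ref. [3] lies in the proven range, and we have not fitted its data. Macroscopic occupation is proved only in the mean-field regime. Attractive exchange, long-range electron-hole exchange and non-equilibrium effects [6] are not covered. For a non-convex cloud the vortex may lie in a depleted region, such as the hole of a ring.

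---

# Supplementary Information

## I. Spin structure and details of the model

Let $\sigma_a$ and $\tau_a$ be the Pauli matrices of the electron spin and of the heavy-hole pseudospin. By time reversal, the lower dark state has equal weights on $\pm2$. We choose the phases of the hole states so that it reads

$$
e_0=\frac{|\!\uparrow\Uparrow\rangle+|\!\downarrow\Downarrow\rangle}{\sqrt2},
$$

and we set $e_a=-i\sigma_ae_0$ for $a=1,2,3$. The operator $\varphi_a$ annihilates the state $e_a$.

One has $(\tau_1,\tau_2,\tau_3)e_0=(\sigma_1,-\sigma_2,\sigma_3)e_0$. Together with the Pauli algebra, this shows that all $-i\sigma_a$ and $-i\tau_a$ are real antisymmetric matrices in this basis.

A spin-orbit coupling that is linear in momentum and involves in-plane spins reads $\alpha\sum_{l}k_lS_l$, with

$$
S_l=\sum_{a=1,2}\left(A^e_{al}\,\sigma_a+A^h_{al}\,\tau_a\right)
$$

and real $2\times2$ matrices $A^e$ and $A^h$. We put $\Gamma(r)=-i\sum_lr_lS_l$. Up to a constant, the hopping in Eq. (1) discretises $-(\hbar^2/2m)\sum_l(\partial_l+i\kappa S_l)^2$, whose term linear in $\kappa$ is this coupling. The matrix $\Gamma$ connects dark states only to bright states, and

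$$
M=A^e+\mathrm{diag}(1,-1)\,A^h .
$$

The Dresselhaus terms of Ref. [8] have $A^e=a_e\,\mathrm{diag}(1,-1)$ and $A^h=\pm a_h\mathbb 1$, where the sign depends on which dark combination is lower. They give $M=(a_e\pm a_h)\,\mathrm{diag}(1,-1)$, which is invertible unless the two contributions cancel.

Two excitons on one site have a symmetric spin state. Their electrons and their holes then form either two triplets or two singlets. A contact interaction invariant under separate rotations of electron and hole spins thus has two parameters, $W_{xx}$ and $J$. The singlet channel is created by $Q^\dagger$, where

$$
Q=2(\psi_{+2}\psi_{-2}-\psi_{+1}\psi_{-1}).
$$

The sign $J\ge0$ means that parallel spins repel more strongly. Both $n_x$ and $Q_x$ are unchanged by any real orthogonal transformation of $\varphi_x$.

At fixed $N$ the Hilbert space is finite-dimensional. The matrix $\gamma$ is therefore analytic in all couplings, and so are its simple eigenvalues and their eigenvectors [13].

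## II. Darkening and positivity without spin-orbit coupling

At $\kappa=0$, the Hamiltonian is invariant under each sign change $\varphi_a\to-\varphi_a$ and under the interchange $1\leftrightarrow2$. Hence $\gamma_{ab}=\delta_{ab}\gamma_a$, with $\gamma_1=\gamma_2$.

For $a\neq0$, let $X_{za}=\varphi_{za}^\dagger\varphi_{z0}+\varphi_{z0}^\dagger\varphi_{za}$. Let $Z=\mathrm{Tr}\,e^{-\beta H_0}$, and define matrices $K_a^z$ by

$$
K_a^z(x,y)=\frac1Z\int_0^\beta ds\;\mathrm{Tr}\left[e^{-(\beta-s)H_0}X_{za}\,e^{-sH_0}\,\varphi_{y0}^\dagger\varphi_{xa}\right].
$$

The sign symmetries give $\langle X_{za}\rangle=0$. By Duhamel's formula, adding $\varepsilon\sum_zf(z)X_{za}$ to $H_0$ then produces

$$
\gamma_{a0}=-\varepsilon\sum_zf(z)K_a^z+O(\varepsilon^2). \tag{S1}
$$

A term mixing any other pair of components does not contribute to $\gamma_{a0}$ at first order, since the corresponding trace is odd under one of the sign changes.

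**Lemma.** *All entries of the matrices $\gamma_a$ and $K_a^z$ are strictly positive. For $a=1,2,3$, with $E_a$ the corresponding diagonal entry of $E$,*

$$
E_a\sum_zK_a^z=\gamma_0-\gamma_a. \tag{S2}
$$

*Proof.* We use positivity in the occupation basis, as Katsura and Tasaki did for spin-1 bosons [14]. The off-diagonal entries of $-H_0$ come from the hopping and from $J\varphi_{xa}^{\dagger2}\varphi_{xb}^2$, so they are nonnegative. For large $c$, all entries of $c-H_0$ are nonnegative. Expanding

$$
e^{-sH_0}=e^{-sc}e^{s(c-H_0)}
$$

shows that $e^{-sH_0}$ has nonnegative entries. For $s>0$, an entry is strictly positive whenever the two configurations have the same number of particles in each component, because hopping connects them.

Creation and annihilation operators also have nonnegative entries. The traces defining $\gamma_a$ and $K_a^z$ are thus sums of nonnegative terms, and it suffices to find one positive term in each.

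For $\gamma_a(x,y)$, take any configuration with a particle of component $a$ at $x$. For $K_a^z(x,y)$, start with one particle of component $a$ at $x$ and all others in component 0. Then read the trace from right to left:

1. The operator $\varphi_{y0}^\dagger\varphi_{xa}$ leaves all particles in component 0.
2. The factor $e^{-sH_0}$ brings them all to $z$.
3. The operator $X_{za}$ converts one of them to component $a$.
4. The last exponential restores the initial configuration.

Each step has a positive amplitude for $0<s<\beta$.

To prove Eq. (S2), substitute $\varphi_x=O\varphi'_x$, with

$$
O=\exp\left[\varepsilon\,(e_ae_0^{\mathsf T}-e_0e_a^{\mathsf T})\right].
$$

Only the fine structure changes. It becomes

$$
O^{\mathsf T}EO=E+\varepsilon E_a\,(e_ae_0^{\mathsf T}+e_0e_a^{\mathsf T})+O(\varepsilon^2).
$$

By Eq. (S1), the density matrix of $\varphi'$ has $\gamma'_{a0}=-\varepsilon E_a\sum_zK_a^z+O(\varepsilon^2)$. On the other hand, $\gamma'=O^{\mathsf T}\gamma O$ exactly, which gives $\gamma'_{a0}=\varepsilon(\gamma_a-\gamma_0)+O(\varepsilon^2)$. Comparing the two expressions proves Eq. (S2). ∎

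In particular, $G=2\gamma_1>0$ at $\kappa=0$, as stated in the main text.

The Lemma also gives $\gamma_0>\gamma_a>0$ entry by entry for $a\ne0$. By the Perron-Frobenius theorem, the largest eigenvalue $N_0$ of $\gamma_0$ is simple and has a normalised eigenvector $u>0$. Since $\gamma_au<N_0u$ at every site, the spectral radius of $\gamma_a$ is smaller than $N_0$. Thus $N_0$ is a simple largest eigenvalue of the full matrix $\gamma$, and

$$
(N_0-\gamma_1)^{-1}=\sum_{p\ge0}N_0^{-p-1}\gamma_1^{\,p} \tag{S3}
$$

has strictly positive entries.

## III. Bright component and quantised vortices

We now prove Theorem 1. Statement (i) follows from Section II by continuity in $\kappa$.

**Removing the spin-orbit term.** We use a local spin rotation, familiar from the theory of quantum dots [15]:

$$
\varphi_x=O_x\varphi'_x,\qquad O_x=e^{\kappa\Gamma(x)}.
$$

The potential and the interactions are unchanged. Since $\Gamma$ is linear,

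$$
O_x^{\mathsf T}e^{\kappa\Gamma(x-y)}O_y=\mathbb 1+O(\kappa^2).
$$

The fine structure becomes $E+\kappa[E,\Gamma(x)]+O(\kappa^2)$. The commutator is a symmetric matrix, with $[E,\Gamma(x)]_{a0}=\Delta(Mx)_a$ for $a=1,2$.

In the new variables, the first-order perturbation is therefore

$$
\kappa\Delta\sum_z\sum_{a=1,2}(Mz)_aX_{za},
$$

plus terms mixing component 3 with components 1 and 2. Write $K^z=K_1^z=K_2^z$. Equation (S1) gives

$$
\gamma'_{a0}=-\kappa\Delta\sum_z(Mz)_aK^z+O(\kappa^2).
$$

**The orbital.** The leading eigenvector of $\gamma'$ is $\Phi'=ue_0+O(\kappa)$. For $a=1,2$, its eigenvalue equation reads

$$
(N_0-\gamma_1)\Phi'_a=\gamma'_{a0}\,u+O(\kappa^2).
$$

Rotating back with $\Phi(x)=O_x\Phi'(x)$, we obtain

$$
b(x)=\kappa\,u(x)\,M\Big[x-\sum_zP(x,z)\,z\Big]+O(\kappa^2),
$$

where

$$
P(x,z)=\frac{\Delta}{u(x)}\left[(N_0-\gamma_1)^{-1}K^zu\right](x).
$$

The Lemma and Eq. (S3) show that $P(x,z)>0$. Moreover, Eq. (S2) and $\gamma_0u=N_0u$ give

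$$
\sum_zP(x,z)=\frac{\left[(N_0-\gamma_1)^{-1}(\gamma_0-\gamma_1)u\right](x)}{u(x)}=1.
$$

Changing the sign of both bright components maps $H_\kappa$ to $H_{-\kappa}$. Hence $b$ is odd in $\kappa$, and the remainder is $O(\kappa^3)$. This proves (ii).

**The winding.** Every site has a positive weight in $F(x)$, so $F(x)$ lies in the interior of $\Omega$. Take a boundary edge with outward normal $\nu$. By convexity, at both of its ends,

$$
\nu\cdot[x-F(x)]>0.
$$

There are finitely many such inequalities. For small $|\kappa|$, the exact field $v=\kappa^{-1}M^{-1}b$ thus satisfies $\nu\cdot v>0$ at both ends of every boundary edge. By linear interpolation, it does so along the whole edge.

The radial field $x-x_*$, centred at any interior point $x_*$, has the same property. The straight-line homotopy between the two fields therefore never vanishes on the boundary, and $v$ has winding number 1.

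Multiplication by $\kappa M$ multiplies the winding number by $\mathrm{sgn}\det M$. Hence $b_1\pm ib_2$ has winding number $\pm\,\mathrm{sgn}\det M$. A field with nonzero boundary winding must vanish inside $\Omega$. When no zero lies on an edge, each triangle has winding $0$ or $\pm1$, and these add up to the boundary value. This proves (iii). ∎

## IV. Bose-Einstein condensation in the mean-field regime

We now prove Theorem 2. Let $h_\kappa$ be the real symmetric one-body matrix in Eq. (1). For a vector $\Phi$, write $\rho_x=|\Phi(x)|^2$. The vector $g\rho$ acts as a potential.

**The dark solution.** Minimise

$$
\langle f,(-t+V)f\rangle+\tfrac12\langle f^2,gf^2\rangle
$$

over real unit vectors $f$ on $\Lambda$. Replacing $f$ by $|f|$ does not raise the energy, so there is a minimiser $u\ge0$. It satisfies $Lu=0$, with $\mu$ the Lagrange multiplier.

If $u$ vanished at one site, this equation would make it vanish at all neighbouring sites, and hence everywhere. So $u>0$. By the Perron-Frobenius theorem, $L\ge0$ and its kernel is spanned by $u$. Consequently $L+E\ge0$, with kernel spanned by $ue_0$.

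**Continuation in $\kappa$.** Consider the real equations

$$
(h_\kappa+g\rho-\mu)\Phi=0,\qquad\|\Phi\|=1. \tag{S4}
$$

Suppose that $(\eta,\dot\mu)$ solves their homogeneous linearisation at $\kappa=0$, $\Phi=ue_0$. Then $\langle u,\eta_0\rangle=0$, and taking the scalar product of the linearised equation with $\eta$ gives

$$
\langle\eta,(L+E)\eta\rangle+2\langle u\eta_0,g\,u\eta_0\rangle=0.
$$

Both terms are nonnegative, so $\eta$ is proportional to $ue_0$. It follows that $\eta=0$, and then $\dot\mu=0$.

The implicit function theorem gives a locally unique analytic branch $\Phi^{(\kappa)}$, whose component 0 stays positive. By continuity of the spectrum, $\Phi^{(\kappa)}$ remains the simple ground state of

$$
\mathcal L=h_\kappa+g\rho-\mu ,
$$

with a gap of at least some $\epsilon>0$ for small $|\kappa|$. None of these quantities involves $N$ or $T$.

Since $Lu=0$, every function $f$ on $\Lambda$ satisfies

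$$
L(fu)(x)=\sum_yt_{xy}\,[f(x)-f(y)]\,u(y). \tag{S5}
$$

At first order, the bright components of Eq. (S4) obey

$$
[(L+\Delta)b](x)=\kappa\sum_yt_{xy}\,M(x-y)\,u(y).
$$

Using Eq. (S5), and the fact that $b$ is odd in $\kappa$,

$$
b=\kappa\,\frac{L}{L+\Delta}\,(u\,Mx)+O(\kappa^3). \tag{S6}
$$

As $L/(L+\Delta)=1-\Delta(L+\Delta)^{-1}$, this is Eq. (2) with the weights of Eq. (4). They are positive because

$$
(L+\Delta)^{-1}=\int_0^\infty e^{-s(L+\Delta)}\,ds
$$

has positive entries. They sum to one because $(L+\Delta)^{-1}u=u/\Delta$. The winding argument of Section III now applies unchanged.

**Occupation.** We complete a square, as is standard for mean-field bosons [16]. On each site the commutation relations give

$$
Q^\dagger Q=n(n+2)-\sum_{a<b}\left[i(\varphi_a^\dagger\varphi_b-\varphi_b^\dagger\varphi_a)\right]^2\le n(n+2).
$$

Let $\hat h_\kappa$ and $\hat{\mathcal L}$ denote the second-quantised one-body operators, and set $C_1=\frac12\max_xw_{xx}+2j$. Then

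$$
H_\kappa\ge\hat h_\kappa+\frac1{2N}\sum_{x,y}g_{xy}n_xn_y-C_1.
$$

Take $\rho$ to be the density of $\Phi^{(\kappa)}$. Since $g\ge0$,

$$
\sum_{x,y}g_{xy}(n_x-N\rho_x)(n_y-N\rho_y)\ge0.
$$

Combining the two inequalities gives

$$
H_\kappa\ge N\mathcal E+\hat{\mathcal L}-C_1,\qquad \mathcal E=\langle\Phi^{(\kappa)},h_\kappa\Phi^{(\kappa)}\rangle+\tfrac12\langle\rho,g\rho\rangle. \tag{S7}
$$

Because $\Phi^{(\kappa)}$ is real, the state with all $N$ particles in this orbital has energy

$$
N\mathcal E-\tfrac12\langle\rho,g\rho\rangle\le N\mathcal E.
$$

The free energy is therefore at most $N\mathcal E$. The entropy is at most $4|\Lambda|\ln(N+1)$, which bounds the logarithm of the dimension. Hence

$$
\langle H_\kappa\rangle\le N\mathcal E+4|\Lambda|\,T\ln(N+1).
$$

Inserting this in Eq. (S7) and using the gap of $\mathcal L$, we find

$$
\epsilon\left(N-\langle\Phi^{(\kappa)},\gamma\,\Phi^{(\kappa)}\rangle\right)\le C_1+4|\Lambda|\,T\ln(N+1).
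$$

This is Eq. (3). ∎

## V. Vortex positions, bright fraction and interference patterns

In Theorem 2, $L$ and $u$ do not depend on $\Delta$. The following limits concern the coefficient of $\kappa$ in Eq. (S6).

As $\Delta\to0$, $\Delta(L+\Delta)^{-1}$ tends to the projector on $u$. Then $P(x,z)\to u(z)^2$ and $F\to x_c$. As $\Delta\to\infty$, $L/(L+\Delta)=L/\Delta+O(\Delta^{-2})$, and Eq. (S5) gives Eq. (5).

For the bright fraction, apply the inequality

$$
\frac{\lambda^2}{(\lambda+\Delta)^2}\le\frac{\lambda}{4\Delta}
$$

to the eigenvalues $\lambda\ge0$ of $L$. Equations (S5) and (S6) give

$$
f_B\le\frac{\kappa^2}{8\Delta}\sum_{x,y}t_{xy}\,u(x)u(y)\,|M(x-y)|^2+O(\kappa^4).
$$

Since $2u(x)u(y)\le u(x)^2+u(y)^2$, the sum is at most $\max_x\sum_yt_{xy}|M(x-y)|^2$. On a square mesh of spacing $\ell$, with nearest-neighbour hopping $\hbar^2/2m\ell^2$, this is at most $(\hbar^2/m)\,\mathrm{tr}(M^{\mathsf T}M)$. Equation (6) follows.

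At fixed $T$, Eq. (3) implies that $\gamma/N$ converges to the projector on $\Phi^{(\kappa)}$. Thus $G(x,y)/N\to b(x)\cdot b(y)$.

Fix a boundary site $y$, where $b(y)\ne0$. If $b(x)\cdot b(y)\ge0$ held at every boundary site $x$, the boundary values of $b$ would stay in a half-plane and have zero winding. This contradicts (iii), so $G$ takes negative values for large $N$.

For Dresselhaus coupling, $M^{\mathsf T}M$ is proportional to the identity. Inserting $b\simeq\kappa\,u\,M(x-x_c)$ then gives Eq. (7).

Behind a circular analyser, the correlation divided by $N$ tends instead to

$$
\tfrac12\,[b_1\pm ib_2](x)\;[b_1\mp ib_2](x+s).
$$

Its phase is singular at each vortex and at its displaced image, and it changes sign between the two polarisations. These singularities are the forks described in the main text.
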